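\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{\bf Sublinear and superlinear fronts in a Fisher-KPP equation with long-range advection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional Fisher-KPP equation with advection $K*u$ when $K$ is not integrable. An attractive kernel that decays like $|x|^{-\alpha}$, $0<\alpha<1$, destroys linear propagation, however small its amplitude. The time-averaged population is of order $t^\alpha$ and, for even data and $\|K\|_\infty\le1/6$, the solution has a sharp front at $(c_*+o(1))\,t^\alpha$, with $c_*$ given by a variational formula. Under a regularity assumption, an attractive kernel allows spreading at every speed below $2$ if and only if $xK(x)\to0$. For every non-integrable repulsive kernel, we find the asymptotic velocity of the accelerating fronts and prove that their width stays bounded.
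\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper is about the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
u_t+[(K*u)u]_x=u_{xx}+u(1-u)&\text{in }(0,+\infty)\times\R,\\
u(0,\cdot)=u_0&\text{in }\R,
\end{cases}
\end{equation}
where $0\le u_0\le1$ is non-zero and supported in some interval $[-x_0,x_0]$. Given a bounded non-increasing function $k\ge0$ on $[0,+\infty)$ with $k(0)=k(0^+)>0$, we consider the two kernels
\[
K(x)=-\sign(x)\,k(|x|)\quad\text{(attractive)},\qquad K(x)=\sign(x)\,k(|x|)\quad\text{(repulsive)}.
\]
We write
\[
J=2k(0),\quad k_\infty=k(+\infty),\quad \Phi(r)=\int_0^rk,\quad P(t)=\int_\R u(t,x)\,dx,\quad Q(t)=\int_0^tP.
\]

For exponential $k$, \eqref{eq:main} is the Keller-Segel system with logistic growth. For $K=0$, solutions spread at speed $2$, and a basic question is whether the interaction can speed up or slow down this invasion~\cite{NPR,HH,SSX}. Hamel and Henderson~\cite{HH} proved that an integrable kernel never slows it down, and much has been learned about integrable kernels since then. Weak attraction leaves the speed unchanged~\cite{SSX,Henderson}, strong repulsion produces faster waves~\cite{Henderson,GHT,AHS}, Keller-Segel waves exist for any strength of attraction~\cite{HR}, and stability is studied in~\cite{Shen,IY}.

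Far less is known when $K\notin L^1(\R)$. For repulsion, it is shown in~\cite{HH} that propagation is superlinear, with upper and lower bounds that do not match. For attraction, Mimura and Ohara~\cite{MO} constructed standing waves for a particular kernel. We are not aware of any result on the rate of propagation in the Cauchy problem.

We determine this rate for both signs. If $k(x)\approx x^{-\alpha}$ with $0<\alpha<1$, repulsion places the front at a multiple of $t^{1/\alpha}$ and attraction places it at a multiple of $t^{\alpha}$. The second law is our main result. It cannot be read off from the linearization at $u=0$, which does not involve $K$. By comparison, heavy-tailed non-local \emph{competition} delays the front only by $o(t)$~\cite{Penington,BHR}.

We now fix some conventions. Solutions are bounded and classical for $t>0$, and continuous in $L^1(\R)$ for $t\ge0$. Set $b=K*u$ and $\D=\partial_t+b\,\partial_x-\partial_{xx}$. Let $\nu\ge0$ be the even measure on $\R\setminus\{0\}$ that equals $-dk$ on $(0,+\infty)$. Its mass is $J-2k_\infty$. With $a=\nu*u\ge0$, we have
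\begin{equation}\label{eq:D}
\D u=u(1-u-b_x),\qquad b_x=\begin{cases}a-Ju&\text{(attractive)},\\ Ju-a&\text{(repulsive)}.\end{cases}
\end{equation}
In the repulsive case there is a unique solution, and $0<u\le1$ \cite[Proposition~1.6]{HH}. The same construction applies in the attractive case if $J<1$, since \eqref{eq:D} gives $u\le(1-J)^{-1}$. Locally in time, $b$ is bounded and $u$, $u_x$, $u_{xx}$ have Gaussian decay~\cite{Aronson}.

A \emph{flow line} is a solution of $\dot\gamma=b(t,\gamma)$. Although $b$ may grow in time, $b_x$ is bounded, so interior parabolic estimates hold uniformly in frames that follow flow lines. In particular, $|u_x|\le C$ for $t\ge1$. The positive constants $c$ and $C$ may depend on $K$, $u_0$ and $\|u\|_\infty$, and may change from line to line.

\subsection{The effect of long-range attraction}

Let $\alpha\in(0,1)$ and $\kappa>0$. Consider kernels such that
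\begin{equation}\label{eq:H}
\begin{gathered}
k\in C^2([0,+\infty))\text{ is convex},\qquad k_\infty=0,\\
k''(x)=\alpha(1+\alpha)\,\kappa\,x^{-2-\alpha}\big(1+O(1/x)\big)\quad\text{as }x\to+\infty.
\end{gathered}
\end{equation}
The model case is $k(x)=\kappa(1+x)^{-\alpha}$. Define
\begin{equation}\label{eq:E}
\E_\alpha=\inf_y\ \frac14\int_0^1\Big(\dot y(s)+\frac{s^\alpha}{y(s)^\alpha}\Big)^2ds,\qquad m_\alpha=\E_\alpha^{-(1+\alpha)/2},
\end{equation}
where $y\in C([0,1])\cap H^1_{loc}(0,1)$ is positive in $(0,1)$ and vanishes at $0$ and $1$. We check in Section~\ref{sec:outer} that $\sqrt2\le m_\alpha\le2^{1+\alpha}$.

\begin{theorem}\label{thm:sharp}
Let $K$ be attractive and satisfy \eqref{eq:H} and $J\le1/3$, and let $u_0$ be even. Set $c_*=m_\alpha/(2\kappa)$. Then, for every $\e\in(0,c_*)$,
\[
\lim_{t\to+\infty}\ \sup_{|x|<(c_*-\e)t^\alpha}|u(t,x)-1|=0\qquad\text{and}\qquad\lim_{t\to+\infty}\ \sup_{|x|>(c_*+\e)t^\alpha}u(t,x)=0.
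\]
Moreover, $P(t)\sim2c_*t^\alpha$.
\end{theorem}

The next result needs neither symmetry nor smallness.

\begin{theorem}\label{thm:general}
Let $K$ be attractive, with $k\in C^2([0,+\infty))$ and $|k''|\le C|k'|$, and let $u$ be a bounded solution of~\eqref{eq:main}.
\begin{enumerate}[label=(\roman*)]
\item The property
\begin{equation}\label{eq:kpp}
\liminf_{t\to+\infty}\ \inf_{|x|<vt}u(t,x)>0\quad\text{for every }v\in(0,2)
\end{equation}
holds if and only if $xk(x)\to0$ as $x\to+\infty$.
\item If $\Phi(x)\le Cxk(x)$ for all $x>0$, then, for all large $t$,
\[
\frac c{k(t)}\le\frac1t\int_0^tP(s)\,ds\le\frac C{k(t)}.
\]
\end{enumerate}
\end{theorem}

Some comments are in order. Firstly, \eqref{eq:kpp} is proved in \cite[Theorem~1.1]{HH} for $K\in L^1(\R)$. Part (i) shows that integrability is not the true threshold: \eqref{eq:kpp} holds for $k\sim1/(x\log x)$ and fails for $k\sim\kappa/x$, whatever $\kappa>0$.

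Secondly, part (ii) covers \eqref{eq:H}, so the exponent $\alpha$ does not depend on the symmetry or on the bound for $J$. We do not know whether the exact asymptotics of Theorem~\ref{thm:sharp} hold for all data. Part (ii) also covers $k_\infty>0$, where the mean population stays bounded, in agreement with~\cite{MO}.

Thirdly, the phenomenon is not special to dimension one. A direct computation shows that the planar system $u_t+\frac12\nabla\cdot(u\nabla v)=\Delta u+u(1-u)$, $-\Delta v=u$, has the solutions $u=A(t)e^{-|x|^2/4t}$ with $A'=A(1-1/t-A/2)$. Its kernel decays like $|x|^{-1}$, and the mass of these solutions grows like $8\pi t$ instead of $t^2$.

\subsubsection*{The mechanism behind Theorem~\ref{thm:sharp}}

A colony of mass $mt^\alpha/\kappa$ creates the drift $-m(t/x)^\alpha$, which is of order one at distance $t$. It is fed by lineages that travel to such distances, multiply there, and fall back. An excursion of duration $t$ has probability about $\exp(-m^{2/(1+\alpha)}\E_\alpha t)$. This balances the growth factor $e^t$ exactly when $m=m_\alpha$.

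The proof therefore involves two scales. At the scale $x\sim t$, the logarithmic limit of Freidlin~\cite{Freidlin} and Evans and Souganidis~\cite{ES} gives a Hamilton-Jacobi equation in which the mass is an unknown multiplier. This resembles the constrained equations of adaptive dynamics~\cite{PB,CL}, but here the multiplier acts through a singular drift. We prove uniqueness by comparing the largest and smallest possible masses and using scaling. This identifies the mass only on average. To rule out oscillations, we carry the slope of the tail down to the scale $x\sim t^\alpha$. There we find a non-local free boundary problem, for which we prove a Liouville theorem.

\subsection{The effect of long-range repulsion}

\begin{theorem}\label{thm:repulsion}
Let $K\notin L^1(\R)$ be repulsive and set $u_*=(1+2k_\infty)^{-1}$. There are $C^1$ functions $x_-<x_+$ on $[1,+\infty)$ such that
\begin{equation}\label{eq:law}
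x_+'(t)\sim-x_-'(t)\sim u_*\,\Phi\big(x_+(t)-x_-(t)\big)\quad\text{as }t\to+\infty.
\end{equation}
Furthermore, for every $\e>0$ there is $L>0$ such that, for all $t\ge1$,
\[
|u-u_*|\le\e\ \text{ on }[x_-+L,\,x_+-L],\qquad u\le\e\ \text{ outside }[x_--L,\,x_++L].
\]
\end{theorem}

Integrating \eqref{eq:law} gives $-x_-\sim x_+$ and $\int_1^{x_+}dr/\Phi(2r)\sim u_*t$. In particular,
\[
\begin{array}{ll}
x_+(t)\sim\kappa\,t\log t&\text{if }k(x)\sim\kappa/x,\\[3pt]
x_+(t)\sim\Big(\dfrac{2^{1-\alpha}\alpha\kappa}{1-\alpha}\,t\Big)^{1/\alpha}&\text{if }k(x)\sim\kappa x^{-\alpha},\ 0<\alpha<1,\\[8pt]
\log x_+(t)\sim\dfrac{2k_\infty}{1+2k_\infty}\,t&\text{if }k_\infty>0.
\end{array}
\]
In the last two cases, the bounds of \cite{HH} are $t^{1/\alpha}\lesssim P\lesssim t^{1/\alpha+\e}$ for convex $k$, and $e^{rt}\lesssim P\lesssim e^t$ for $r<2k_\infty/(1+2k_\infty)$. The pointwise lower bounds there concern symmetric decreasing data. The bounded width in Theorem~\ref{thm:repulsion} contrasts with acceleration by fat-tailed dispersal, where fronts stretch~\cite{GHR}.

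\subsection*{Organization of the paper}

Theorem~\ref{thm:general} is proved first, in Section~\ref{sec:general}, because its estimates are needed for Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:repulsion} treats repulsion. Several lemmas are stated where they are used and proved in Section~\ref{sec:lemmas}.

\section{Attraction with general data: proof of Theorem~\ref{thm:general}}\label{sec:general}

Set $U=1+\log(\|u\|_\infty/u)\ge1$ and $g=1-(1-J)u-a$. Then $\D u=gu$ and
\begin{equation}\label{eq:U}
U_t+bU_x+U_x^2-U_{xx}+g=0.
\end{equation}
We use a variant of Hamilton's gradient estimate~\cite{Hamilton} that does not involve the size of $b$.

\begin{lem}\label{lem:hamilton}
Under the assumptions of Theorem~\ref{thm:general}, $U_x^2\le C(1+U/t)$ for $t\ge1$.
\end{lem}

\subsection{Exponential moments}

Let $E_\lambda=\int e^{\lambda x}u\,dx$. Symmetrizing the interaction term, as in the usual virial identity, gives
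\[
E_\lambda'=(1+\lambda^2)E_\lambda-\int e^{\lambda x}u^2-\lambda\iint_{y<x}(e^{\lambda x}-e^{\lambda y})\,k(x-y)\,u(x)u(y).
\]
Hence $E_\lambda\le C_\lambda e^{(1+\lambda^2)t}$ for all $\lambda\in\R$. In particular, $\int_{|x|>3t}u\le Ce^{-t}$.

Fix $T\ge1$ and split $PE_1=\iint_{y<x}(e^x+e^y)u(x)u(y)$ according to the size of $x-y$. The part where $x-y<1$ is at most $C\int e^xu^2$. The part where $x-y>7T$ is at most $2e^{-7T}E_2E_{-1}\le Ce^{7(t-T)}$. On the remaining part, $(e^x-e^y)k(x-y)\ge ck(7T)(e^x+e^y)$. The same applies to $E_{-1}$, so $F=E_1+E_{-1}$ satisfies
\[
F'\le\big(2-ck(7T)P\big)F+Ce^{7(t-T)}.
\]
Since $F\ge2P$, we have $PF/(1+F)\ge P-1/2$. Integration yields
\begin{equation}\label{eq:moment}
\log(1+F(T))+c\,k(7T)\,\big(Q(T)-T/2\big)\le2T+C.
\end{equation}

\subsection{The threshold: proof of Theorem~\ref{thm:general}-(i)}

If \eqref{eq:kpp} holds, then $\log F(T)\ge2T-o(T)$ and $Q(T)\ge cT^2$. By \eqref{eq:moment}, $Tk(7T)\to0$.

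Conversely, assume that $xk(x)\to0$. Let $|x|\le2t$ and $\tau=\min\{t,U(t,x)\}$. By Lemma~\ref{lem:hamilton}, $U(t,y)\ge\tau/2$ for $|y-x|\le c\tau$. Thus, for any $\e>0$ and all sufficiently large $\tau$, we have at $(t,x)$
\begin{equation}\label{eq:smallb}
\begin{split}
g&\ge1-Ce^{-\tau/2}-Ck(c\tau)\ge1-\e,\\
|b|&\le C\tau e^{-\tau/2}+C\int_{c\tau}^{5t}k+Ce^{-t}\le\e\Big(1+\log\frac t\tau\Big).
\end{split}
\end{equation}
Fix $v<v'<2$ and let $\psi(\xi)=(\xi-v)_+^3/(v'-\xi)$ on $[0,v')$. Both $\psi''$ and $\psi'\log_+(1/\psi)$ are at most $C(1+\psi'^2)$. Take $t_1$ large and $A>t_1+\max_{|x|\le2t_1}U(t_1,x)$. We claim that $U<A+t\psi(|x|/t)$ for $t\ge t_1$ and $|x|<v't$. At a first contact point, $\tau\ge t_1$ and $\tau\ge t\min\{1,\psi\}$. So \eqref{eq:U} and \eqref{eq:smallb} give, with $\xi=|x|/t$,
\[
0\ge\psi-\xi\psi'+\psi'^2-\frac{\psi''}t-|b|\psi'+g\ge\Big(1-\frac{v'}2-C\e-\frac Ct\Big)(1+\psi'^2).
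\]
This is impossible for $\e$ small and $t_1$ large. Hence $U\le A$ for $|x|\le vt$ and $t\ge t_1$.\qed

\subsection{The mean population: proof of Theorem~\ref{thm:general}-(ii)}

The assumption implies that $k(\delta t)\le Ck(t)/\delta$ for $0<\delta<1$, and that $tk(t)\ge c$ for $t\ge1$. The upper bound therefore follows from \eqref{eq:moment}. It gives $\int_t^{2t}k(s)P(s)\,ds\le Ct$ for $t\ge1$.

For the lower bound we average $U$, in the spirit of Nash~\cite{Nash}. If $\rho(t,\cdot)$ is a compactly supported probability density with $\rho_t+(\zeta\rho)_x=0$, then $h=\int\rho U$ satisfies
\begin{equation}\label{eq:h}
h'=\int\rho\Big[\Big(\zeta-b-\frac{\rho_x}\rho\Big)U_x-U_x^2-g\Big]dx.
\end{equation}
Take $\rho=t^{-1}\phi(x/t)^2$ with $\phi\in C_c^\infty(-1,1)$ and $\int\phi^2=1$, so that $\zeta=x/t$. By Lemma~\ref{lem:hamilton}, $(1+U/t)^{1/2}$ has bounded oscillation on $[-t,t]$. Hence $|U_x|\le C(1+h/t)^{1/2}$ there. Also, $\int\rho(1-g)\le CP/t$ and $\int\rho|b|\le CP\Phi(t)/t$. By Young's inequality,
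\begin{equation}\label{eq:h2}
h'\le-\frac12+\frac C{t^2}+C\Big(1+\frac ht\Big)^{1/2}k(t)P(t).
\end{equation}
It follows that $(\sqrt{t+h})'\le C(1+kP)/\sqrt t$. Summing over dyadic intervals gives $h\le Ct$. With Lemma~\ref{lem:hamilton}, we obtain
\begin{equation}\label{eq:Ubound}
U\le C\Big(t+\frac{x^2}t\Big)\quad\text{and}\quad|U_x|\le C\Big(1+\frac{|x|}t\Big)\qquad\text{for }t\ge1.
\end{equation}
Finally, integrate \eqref{eq:h2} and split the integral at $\delta T$:
\[
0\le h(T)\le C-\frac T2+C\delta T+\frac C\delta\,k(T)Q(T).
\]
Choosing $\delta$ small gives the lower bound.\qed

\section{The sublinear front: proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

In this section the assumptions of Theorem~\ref{thm:sharp} hold. Then $u$ is even by uniqueness, and we take $x\ge0$ unless stated otherwise.

\subsection{A monotone majorant}

Integrating \eqref{eq:H} shows that $k$ and $|k'|$ equal $\kappa x^{-\alpha}$ and $\alpha\kappa x^{-1-\alpha}$ up to factors $1+O(1/x)$. By convexity, $k'<0$ everywhere. So Theorem~\ref{thm:general}-(ii) and \eqref{eq:Ubound} apply, and there is $\ell\ge1$ such that
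\begin{equation}\label{eq:k}
\frac\alpha{z+\ell}\le\frac{|k'(z)|}{k(z)}\le\frac\alpha z+\frac\ell{z(1+z)}\qquad\text{for }z>0.
\end{equation}
By symmetry,
\[
b=-\int_0^x[k(x-y)+k(x+y)]\,u(y)\,dy+\int_x^\infty[k(y-x)-k(y+x)]\,u(y)\,dy.
\]
Both integrals lie in $[0,\|u\|_\infty\Phi(2x)]$. We deduce that
\begin{equation}\label{eq:b}
|b|\le Cx^{1-\alpha},\qquad b\le k(0)\int_x^\infty u,\qquad b_x+\frac{\alpha b}{x+\ell}\ge-Ju.
\end{equation}
The second bound holds for all $x\in\R$. The third follows from \eqref{eq:D} since, for $0<y<x$,
\[
\sum_\pm|k'(x\pm y)|\ge\alpha\sum_\pm k(x\pm y)\Big(\frac1{x+\ell}\mp\frac y{(x+\ell)^2}\Big)\ge\frac\alpha{x+\ell}\sum_\pm k(x\pm y).
\]

\begin{lem}\label{lem:growth}
If a flow line $\gamma$ stays in $\{|x|\le5t\}$ on $[t_1,t_2]$, with $t_1\ge1$, then
\[
U(t_2,\gamma(t_2))\le C+\big(U(t_1,\gamma(t_1))-(t_2-t_1)/2\big)_+.
\]
\end{lem}

\begin{proof}
Use \eqref{eq:h} with $\rho=\phi(x-\gamma(t))^2$, where $\phi\in C_c^\infty(\R)$, $\int\phi^2=1$ and $\int\phi'^2\le1/8$. Then
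\[
h'\le\frac14+\frac12\int\rho\,(b-\dot\gamma)^2-\int\rho g.
\]
By \eqref{eq:Ubound}, $|U-h|\le C_L$ on $[\gamma-L,\gamma+L]$ for each $L$. So, if $h$ is large, $u$ is small on a long interval around $\gamma$. Then $a$, $b_x$, $b-\dot\gamma$ and $1-g$ are small on the support of $\rho$. Thus $h'\le-1/2$ whenever $h$ exceeds a fixed constant.
\end{proof}

We do not know that $u$ is monotone in $x$, so we work with a majorant. Let $\theta=1-J\ge2J$. Regarding $b$ as given, solve
\[
\D w=w(1-\theta w)\ \text{ for }t>1,\qquad w(1,x)=\sup_{|y|\ge|x|}u(1,y).
\]
By the maximum principle, $w$ is even, $u\le w\le1/\theta$, and $w_x<0$ for $x>0$ and $t>1$. Set
\[
I=-\log(\theta w)\ge0,\quad S=I+t,\quad p=I_x\ge0,\quad\cL=\D+2p\,\partial_x,\quad V=b_x+\theta w.
\]
Direct computations give
\begin{gather}
I_t+bp+p^2+1=p_x+\theta w,\label{eq:I}\\
(\cL+V)p=0,\qquad\cL e^S=\theta we^S\ge0,\qquad V\ge a+Jw>0.\label{eq:p}
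\end{gather}
Lemma~\ref{lem:growth} with $\gamma=0$ shows that $I(t,0)\le I_0$ for some constant $I_0$. We also have
\begin{equation}\label{eq:gauss}
\frac{(x-x_0)_+^2}{4t}\le S\le C\Big(t+\frac{x^2}t\Big).
\end{equation}
The upper bound comes from \eqref{eq:Ubound}. For the lower bound we use an exponential barrier, as in~\cite{SSX}. Let $f=u$ for $t<1$ and $f=w$ for $t\ge1$. For $\lambda,\e>0$, let $\bar f=(1+\e)e^{\lambda(x_0-x)+(1+\lambda^2+\e)t}$ on $\R$. The inequality $f<\bar f$ holds near $t=0$ and is not affected by the switch at $t=1$. At a first contact point, \eqref{eq:b} gives $\lambda b\le k(0)f\le\theta f$. Then $\D f\ge f(1+\e-\lambda b)>f(1-\theta f)$, which is impossible. It remains to let $\e\to0$ and optimize in $\lambda$.

The next two lemmas say that the tail is flat near the colony, and that $u$ and $w$ agree up to a power of $t$.

\begin{lem}\label{lem:flat}
For each $\Lambda>0$ and all large $t$, $\ p+|p_x|\le C_\Lambda\big((1+x)/t\big)^\alpha$ on $[0,\Lambda t]$.
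\end{lem}

\begin{lem}\label{lem:valley}
For all large $t$, $\ U\le I+4\log t$ wherever $I\le t$.
\end{lem}

By \eqref{eq:b}, flow lines satisfy $|(\gamma^\alpha)'|\le C_0$ for some $C_0\ge1$. Lemmas~\ref{lem:growth} and~\ref{lem:valley} therefore give the following. If $t$ is large, $10\log t\le\tau\le t$ and $I(t,r)\le\tau$ (so that $r\le3t$), then
\begin{equation}\label{eq:fill}
u(s,x)\ge c\qquad\text{whenever }s\ge t+3\tau\text{ and }|x|^\alpha\le r^\alpha-C_0(s-t).
\end{equation}

\subsection{The size of the colony}

Fix $t_0$ large. For $t\ge t_0$, define $X(t)$ by $I(t,X(t))=10\log t$. This function is continuous. By \eqref{eq:gauss},
\begin{equation}\label{eq:outside}
X(t)\le3t,\qquad w(t,X(t))+\int_{X(t)}^\infty w\le Ct^{-9}.
\end{equation}
From \eqref{eq:fill} we get
\begin{equation}\label{eq:burst}
X(t)\ge r\ge t^{\alpha/2}\quad\Longrightarrow\quad Q(t+r^\alpha)-Q(t)\ge c_1r^{1+\alpha}.
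\end{equation}
From \eqref{eq:b}, \eqref{eq:I}, \eqref{eq:outside} and Lemma~\ref{lem:flat} we get
\begin{equation}\label{eq:It}
I_t\ge-C\qquad\text{for }X(t)\le x\le6t.
\end{equation}

We first bound $X$ from below. Let $x=\delta T^\alpha$, with $\delta$ small and $T$ large. For $t\in[T/2,T]$, we have $|b|p\le C\delta$ at this point, so $I_t\le-3/4+e^{-I}$. Since $I(T/2,x)\le I_0+CT^{\alpha^2}$, it follows that $I(T,x)\le1$. Together with \eqref{eq:fill}, this shows that
\begin{equation}\label{eq:lower}
X(t)\ge ct^\alpha\quad\text{and}\quad P(t)\ge ct^\alpha\qquad\text{for large }t.
\end{equation}
For the opposite bounds we need the tail to be steep beyond all earlier positions of the front.

\begin{lem}\label{lem:steep}
There are $c,n>0$ with the following property. If $T$ is large, $R\le6T$ and $X\le R$ on $[t_0,T]$, then
\[
p(t,x)\ge c\Big(\frac xT\Big)^\alpha\Big(1-\frac Rx\Big)^n-e^{-T}\qquad\text{on }[T/2,T]\times[R,6T].
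\]
\end{lem}

\begin{prop}\label{prop:order}
There is $C_1$ such that $X(t)\le C_1t^\alpha$ for $t\ge t_0$. Consequently, $P(t)\le Ct^\alpha$.
\end{prop}

\begin{proof}
\emph{Step 1: $X(t)=o(t)$.} Suppose that $X(T)\ge2\e T$ for arbitrarily large $T$. Fix an integer $N$. For $0\le i\le N$, let $r_i=(1+i/N)\e T$, and let $T_i\in[r_i/3,T]$ be the first time at which $X=r_i$. Lemma~\ref{lem:steep} gives $I(T_i,r_{i+1})\ge c_{N,\e}T$. By \eqref{eq:It}, $T_{i+1}-T_i\ge c'_{N,\e}T$ for large $T$. The intervals $[T_i,T_i+r_i^\alpha]$ are then disjoint, and \eqref{eq:burst} gives $Q(2T)\ge Nc_1(\e T)^{1+\alpha}$. For large $N$ this contradicts Theorem~\ref{thm:general}-(ii).

\emph{Step 2.} Suppose that $X(t)/t^\alpha$ is unbounded. Then there are times $T\to+\infty$ such that $R:=X(T)=LT^\alpha$ with $L\to+\infty$, $X\le R$ on $[t_0,T]$, and $R=o(T)$. Let $t\in[T/2,T]$. By Lemma~\ref{lem:steep}, for each fixed $\eta>0$,
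\begin{equation}\label{eq:s1}
p\ge c_\eta LR^{\alpha-1}\qquad\text{on }[(1+\eta)R,3R].
\end{equation}
By \eqref{eq:outside}, \eqref{eq:I} and Lemma~\ref{lem:flat},
\begin{equation}\label{eq:s2}
-b\ge cPR^{-\alpha}\quad\text{and}\quad I_t+bI_x=-1+o(1)\qquad\text{on }[X(t),3R].
\end{equation}
Set $t_2=T-R^\alpha$. We claim that
\begin{equation}\label{eq:s3}
I(t_2,R)\le CR^\alpha\qquad\text{and}\qquad Q(T)-Q(t_2)=o(R^{1+\alpha}).
\end{equation}
The first bound follows from \eqref{eq:It}. If the second fails, then by \eqref{eq:s2} the flow line through $(T,R)$ passes through $(1+2\eta)R$ during $[t_2,T]$, for some fixed $\eta>0$. At that point $I\le CR^\alpha$ by \eqref{eq:s2}, whereas $I\ge c_\eta LR^\alpha$ by \eqref{eq:s1}. This proves the claim.

Now fix a small $\eta>0$ and define $t_1$ by $Q(t_2)-Q(t_1)=\eta R^{1+\alpha}$. By \eqref{eq:lower}, $t_2-t_1\le CLR^\alpha=o(T)$. Since $Q(T)-Q(t_1)\le2\eta R^{1+\alpha}$, \eqref{eq:burst} forces $X<R/2$ on $[t_1,t_2]$. During this time, $|b|+R|b_x|\le CPR^{-\alpha}$ on $[3R/4,3R]$.

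Follow backward the flow lines through $(t_2,R)$ and $(t_2,(1-\eta')R)$, where $\eta'$ is a small multiple of $\eta$. Each moves to the right by a distance comparable to $\eta R$. So at time $t_1$ both lie in $[(1+\eta')R,2R]$, and they are at least $e^{-C\eta}\eta'R$ apart. By \eqref{eq:s1}, the two values of $I$ at that time differ by at least $c_\eta LR^\alpha$. By \eqref{eq:s2}, this difference changes by $o(LR^\alpha)$ over $[t_1,t_2]$. Hence $I(t_2,R)\ge c_\eta LR^\alpha/2$, which contradicts \eqref{eq:s3}.
\end{proof}

From far away the colony now looks like a point mass. By \eqref{eq:H}, \eqref{eq:Ubound} and \eqref{eq:outside}, for $2C_1t^\alpha\le x\le\Lambda t$ and large $t$,
\begin{equation}\label{eq:far}
\begin{aligned}
b&=-\kappa Px^{-\alpha}\big(1+O(t^\alpha/x)\big),&\qquad b&\le-c(t/x)^\alpha,\\
b_x&=\alpha\kappa Px^{-1-\alpha}\big(1+O(t^\alpha/x)\big),&b_{xx}&=O(Px^{-2-\alpha}).
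\end{aligned}
\end{equation}

\subsection{The scale $x\sim t$: identification of the constant}\label{sec:outer}

Define $S_T(t,x)=T^{-1}S(Tt,Tx)$ and $q_T(t)=(1+\alpha)\,\kappa\,T^{-1-\alpha}Q(Tt)$.

\begin{prop}\label{prop:outer}
As $T\to+\infty$, $q_T(t)\to m_\alpha t^{1+\alpha}$ and $S_T(t,x)\to t\,\sigma(x/t)$ locally uniformly in $(0,+\infty)^2$. The function $\sigma$ is locally Lipschitz, and $m_\alpha\xi^{-\alpha}\sigma'(\xi)\to1$ as $\xi\to0^+$ outside a null set.
\end{prop}

\begin{proof}
\emph{Step 1: the limit equation.} By \eqref{eq:I}, \eqref{eq:far} and Lemma~\ref{lem:flat}, the functions $S_T$ and $q_T$ are locally uniformly Lipschitz. Any subsequential limit $(\Sigma,q)$ satisfies $q(0)=0$, $ct^\alpha\le q'\le Ct^\alpha$ and
\begin{equation}\label{eq:Sigma}
\Sigma(t,0^+)=t,\qquad\frac{x^2}{4t}\le\Sigma\le C\Big(t+\frac{x^2}t\Big),\qquad0\le\Sigma_x\le C_\Lambda\Big(\frac xt\Big)^\alpha\ \text{ for }x\le\Lambda t.
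\end{equation}
Moreover, locally uniformly,
\[
\partial_tS_T+(\partial_xS_T)^2-\frac{q_T'}{1+\alpha}\,x^{-\alpha}\,\partial_xS_T=T^{-1}\partial_{xx}S_T+o(1).
\]
The change of variable $z=x^{1+\alpha}+q_T(t)$ removes the drift, which converges only weakly. Define $W$ by $W(t,x^{1+\alpha}+q(t))=\Sigma(t,x)$. By stability, $W$ is a viscosity solution of
\[
W_t+M\,W_z^2=0\ \text{ in }\{z>q(t)\},\qquad M=(1+\alpha)^2(z-q(t))^\beta,\quad\beta=\frac{2\alpha}{1+\alpha}.
\]

\emph{Step 2: a representation formula.} Call $z\in C([0,t])\cap H^1_{loc}(0,t)$ \emph{admissible} for $q$ if $z(0)=0$ and $z>q$ on $(0,t)$. Its \emph{action} is $\int_0^t\dot z^2/(4M)\,ds$. We claim that, for $\zeta\ge q(t)$, the least action of an admissible path ending at $(t,\zeta)$ is attained and equals $W(t,\zeta)$.

We use the dynamic programming principle in the following local form (see \cite[Chapter~III]{BCD}). Let $W$ be a locally Lipschitz viscosity solution of $W_t+MW_z^2=0$ in an open set, with $M>0$ locally Lipschitz. Then the increment of $W$ along any $H^1$ curve in the set is at most the action of the curve. Moreover, each point is the end of a short curve for which equality holds.

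Since $z-q\le z$, the action of an admissible path is at least
\begin{equation}\label{eq:coercive}
\frac14\int_0^t\big|(z^{1/(1+\alpha)})'\big|^2ds.
\end{equation}
If the action is finite, then $z(s)^{2/(1+\alpha)}=o(s)$, so $W(s,z(s))\to0$ as $s\to0$ by \eqref{eq:Sigma}. Hence the action is at least $W(t,\zeta)$.

Conversely, let $\zeta>q(t)$ and extend backward from $(t,\zeta)$ a curve realizing equality. Along it $W\le W(t,\zeta)$, so $z-q\le Cs^{(1+\alpha)/2}$ by \eqref{eq:Sigma}. On compact subsets of $(0,t]$ we have $W_t\le0$ and $|W_z|\le C$, and hence $|\dot z|\le C(z-q)^\beta$. As $q'\ge cs^\alpha$, the function $z-q$ is strictly decreasing wherever it is small. The curve therefore cannot reach the boundary backward in time. It extends to an admissible path of action at most $W(t,\zeta)$. These bounds are uniform as $\zeta\downarrow q(t)$, so compactness and lower semicontinuity give the case $\zeta=q(t)$.

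For $q=s^{1+\alpha}$, the substitution $z=y^{1+\alpha}+s^{1+\alpha}$ shows that the least action to $(1,1)$ is $\E_\alpha$. By \eqref{eq:coercive}, $\E_\alpha\ge1/4$. The path $z=\min\{2s^{1+\alpha},1\}$ gives $\E_\alpha\le2^{-1/(1+\alpha)}$. By scaling,
\begin{equation}\label{eq:scaling}
\text{for }q=ms^{1+\alpha},\text{ the least action to }(\tau,m\tau^{1+\alpha})\text{ is }\tau\,m^{2/(1+\alpha)}\E_\alpha.
\end{equation}

\emph{Step 3: uniqueness.} Let $\underline m>0$ and $\overline m<+\infty$ be the lower and upper limits of $q_T(1)$, and let $\tau=(\underline m/\overline m)^{1/(1+\alpha)}\le1$. Every limit satisfies $\underline ms^{1+\alpha}\le q(s)\le\overline ms^{1+\alpha}$ and $W(1,q(1))=1$. Note that lowering $q$ lowers the action of a given path.

First choose a limit with $q(1)=\underline m$. Take a path admissible for $\overline ms^{1+\alpha}$ that ends at $(\tau,\underline m)$, and continue it as a constant up to time $1$. The result is admissible for $q$. By \eqref{eq:scaling},
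\[
1\le\tau\,\overline m^{\,2/(1+\alpha)}\E_\alpha=(\underline m\,\overline m)^{1/(1+\alpha)}\E_\alpha.
\]
Next choose a limit with $q(1)=\overline m$. Take a path $z$ of action $1$ that ends at $(1,\overline m)$, and continue it as a constant up to time $1/\tau$. The result is admissible for $\underline q=\underline ms^{1+\alpha}$, with action at most $1$. By \eqref{eq:scaling},
\[
1\ge\tau^{-1}\underline m^{2/(1+\alpha)}\E_\alpha=(\underline m\,\overline m)^{1/(1+\alpha)}\E_\alpha.
\]
So both are equalities, and the extended path $z$ is a minimizer for $\underline q$. Its Euler-Lagrange equation is the following linear equation for $\varpi=\dot z/(z-\underline q)^\beta$:
\[
\dot\varpi=-\frac{\beta\dot z}{2(z-\underline q)}\,\varpi\qquad\text{on }(0,1/\tau).
\]
If $\tau<1$, then $\varpi$ vanishes on $(1,1/\tau)$ and hence everywhere. This is absurd, since $z$ is not constant. Therefore $\underline m=\overline m=m_\alpha$.

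By Step 2 the limit $\Sigma$ is unique. It is thus invariant under the rescaling, that is, $\Sigma=t\sigma(x/t)$. The equation becomes $\sigma-\xi\sigma'+\sigma'^2=m_\alpha\xi^{-\alpha}\sigma'$ almost everywhere. By \eqref{eq:Sigma}, the left side tends to $1$ as $\xi\to0$.
\end{proof}

\subsection{The slope between the two scales}

\begin{prop}\label{prop:match}
There is $A>0$ such that, as $T\to+\infty$,
\[
\big|m_\alpha(T/x)^\alpha\,p(T,x)-1\big|\le AT^\alpha/x+o(1),
\]
uniformly for $x/T^\alpha$ in bounded subsets of $[2C_1,+\infty)$.
\end{prop}

\begin{proof}
We begin with a one-sided estimate of Ole\u\i nik type~\cite{Oleinik}. Differentiate the equation for $p$ and use \eqref{eq:far}. On compact subsets of $(0,+\infty)^2$, the function $r=\partial_{xx}S_T$ satisfies
\[
r_t+(b+2p)r_x-T^{-1}r_{xx}+2r^2\le C(1+|r|),
\]
and $b+2p$ is bounded. Evaluating at a maximum of $\phi^2r$, for a cut-off function $\phi$, gives $r\le C$ locally. So $\partial_xS_T$ lies, up to $Ch$, between the forward and backward difference quotients of $S_T$ with step $h$. By Proposition~\ref{prop:outer},
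\[
\omega(\e):=\limsup_{T\to+\infty}\ \sup_{(1-\e)T\le t\le T}\big|m_\alpha\e^{-\alpha}p(t,\e T)-1\big|\longrightarrow0\quad\text{as }\e\to0.
\]

Fix a small $\e$ and consider $f=m_\alpha(T/x)^\alpha p-1$ on $[(1-\e)T,T]\times[2C_1T^\alpha,\e T]$. By Lemma~\ref{lem:flat}, $|f|\le C_2$. With $\tilde b=b+2p-2\alpha/x$, \eqref{eq:p} becomes
\[
f_t+\tilde bf_x-f_{xx}=-(1+f)\Big(b_x+\frac{\alpha b}x+\frac{2\alpha p}x+\frac{\alpha(1-\alpha)}{x^2}+\theta w\Big).
\]
By \eqref{eq:far}, $\tilde b\le-c(T/x)^\alpha$, and the right side is bounded in absolute value by $C\Xi$, where $\Xi=x^{-1}+(T/x)^\alpha T^\alpha x^{-2}$. These constants do not depend on $\e$. Let
\[
Z=\omega(\e)+\e+C_2\frac{T-t}{\e T}+A\Big(\e^\alpha-\Big(\frac xT\Big)^\alpha+\frac{T^\alpha}x\Big).
\]
Then $Z_t\ge-C_2/x$, $\tilde bZ_x\ge cA\Xi$ and $|Z_{xx}|\le2|Z_x|/x$. Choose $A$ large, independently of $\e$. For large $T$, we get $Z_t+\tilde bZ_x-Z_{xx}\ge C\Xi$, and $Z\ge|f|$ on the parabolic boundary. Hence $|f|\le Z$. Take $t=T$, let $T\to+\infty$, and then let $\e\to0$.
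\end{proof}

\subsection{The scale $x\sim t^\alpha$: end of the proof}

The state behind the front is identified by the following lemma, which covers both signs.

\begin{lem}\label{lem:liouville}
Let $K$ be repulsive, or attractive with $J<1/2$ and $k_\infty=0$. Let $\gamma_j$ be flow lines, $L_j\to+\infty$ and $t_j\ge L_j+1$. If $u\ge c$ on $\{t_j-L_j\le t\le t_j,\ |x-\gamma_j(t)|\le L_j\}$, then $u(t_j,\gamma_j(t_j))\to(1+2k_\infty)^{-1}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: the free boundary problem.} Let
\[
H_T(\tau,y)=T^{-\alpha^2}I\big(T+T^{\alpha^2}\tau,\ T^\alpha y\big).
\]
By \eqref{eq:b}, \eqref{eq:I} and Lemma~\ref{lem:flat}, these functions are locally uniformly Lipschitz on $\R\times[0,+\infty)$. Their subsequential limits as $T\to+\infty$ form a compact set, invariant under translations in $\tau$. Each limit $H$ is non-decreasing in $y$ and, by Proposition~\ref{prop:match}, satisfies
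\begin{equation}\label{eq:Hinf}
0\le H\le Cy^{1+\alpha},\qquad|m_\alpha y^{-\alpha}H_y-1|\le A/y\ \text{ for }y>2C_1.
\end{equation}
Let $Y(\tau)=\max\{y:H(\tau,y)=0\}$. This function is upper semicontinuous, and $c\le Y\le C$ by \eqref{eq:lower} and \eqref{eq:Hinf}.

For any $\tau_0$, \eqref{eq:fill} shows that, in the new variables and for large $T$, $u\ge c$ on compact subsets of
\begin{equation}\label{eq:cone}
\{\tau>\tau_0,\ |y|^\alpha<Y(\tau_0)^\alpha-C_0(\tau-\tau_0)\}.
\end{equation}
So $H=0$ on this set, and $u\to1$ locally uniformly in it by Lemma~\ref{lem:liouville}. In particular, $Y^\alpha+C_0\tau$ is non-decreasing. Thus $Y$ has one-sided limits and at most countably many jumps. Also $w\to0$ in $\Omega=\{H>0\}=\{y>Y(\tau)\}$. Hence, for almost every $\tau$, $u$ converges to the indicator function of $(-Y(\tau),Y(\tau))$. The rescaled drift $T^{\alpha^2-\alpha}b$ is locally bounded and converges almost everywhere in $\Omega$ to $-B(y,Y(\tau))$, where
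\[
B(y,Z)=\kappa\int_{-Z}^Z(y-y')^{-\alpha}\,dy'\qquad\text{for }y\ge Z>0.
\]
Passing to the limit in \eqref{eq:I} gives
\begin{equation}\label{eq:transport}
H_\tau=B(y,Y(\tau))\,H_y-1\qquad\text{almost everywhere in }\Omega.
\end{equation}
It suffices to prove that $Y\equiv c_*$ for every limit. Indeed, the first assertion of the theorem then follows from the convergence in \eqref{eq:cone}, and the second from the monotonicity of $w$. The asymptotics of $P$ follow from these, \eqref{eq:outside} and Proposition~\ref{prop:order}.

\emph{Step 2: a monotone quantity.} The field in \eqref{eq:transport} is smooth in $y$, locally uniformly in $\Omega$. So $H+\tau$ is constant along the characteristics $\dot y=-B(y,Y(\tau))$. Backward in time, they stay in $\Omega$ and tend to $+\infty$. Along almost all of them, $\frac d{d\tau}\log H_y=B_y(y,Y(\tau))$. Set $\chi=-B_y/B$. For a constant $Z<y$, we obtain
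\[
\frac d{d\tau}\log\big(H_y\,B(y,Z)\big)=B(y,Y(\tau))\,\big[\chi(y,Z)-\chi(y,Y(\tau))\big].
\]
We have $B(y,Z)=Zy^{-\alpha}\sum_{i\ge0}d_i(Z/y)^{2i}$ with $d_i>0$ and $d_0=2\kappa$. So $y\chi(y,Z)$ is the mean of $\alpha+2i$ for the weights $d_i(Z/y)^{2i}$, and it increases with $Z$. By \eqref{eq:Hinf}, $H_yB(y,Z)\to Z/c_*$ as $y\to+\infty$. Therefore, if $0<\underline Y\le Y\le\overline Y$ on $\R$, then almost everywhere
\begin{equation}\label{eq:twosided}
H_y\,B(y,\underline Y)\le\frac{\underline Y}{c_*}\ \text{ in }\Omega,\qquad H_y\,B(y,\overline Y)\ge\frac{\overline Y}{c_*}\ \text{ for }y>\overline Y.
\end{equation}

\emph{Step 3: $Y\ge c_*$.} Suppose that $\underline Y:=\inf Y<c_*$. For almost every $y>\underline Y$ close to $\underline Y$, \eqref{eq:transport} and \eqref{eq:twosided} give
\[
H_\tau\le\frac{\underline Y}{c_*}\,\frac{B(y,y)}{B(y,\underline Y)}-1<0
\]
at almost all times when $H(\tau,y)>0$. Since $H(\cdot,y)$ is bounded on $\R$, it must vanish identically. This contradicts $y>\underline Y$.

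\emph{Step 4: $Y\le c_*$.} Let $\overline Y$ be the supremum of $Y(0)$ over all limits. By compactness and translation invariance, some limit satisfies $Y\le Y(0)=\overline Y$.

We claim that $Y(0^-)=\overline Y$. Otherwise, $Y\le\overline Y-\eta$ on $[-\eta,0)$ for some $\eta>0$. Consider the characteristics that end at $(0,y)$, with $y$ slightly below $\overline Y$. At time $-\eta$ they fill an interval in $(\overline Y,+\infty)$, on which $H=\eta$. This contradicts \eqref{eq:twosided} and proves the claim.

Now suppose that $\overline Y>c_*$. By the claim, in a small box $(-\eta,0)\times(\overline Y,\overline Y+\eta)$,
\[
H_\tau\ge\frac{\overline Y}{c_*}\,\frac{B(y,Y(\tau))}{B(y,\overline Y)}-1\ge c>0.
\]
Hence $H(0,\overline Y)>0$, a contradiction.
\end{proof}

\section{Repulsion: proof of Theorem~\ref{thm:repulsion}}\label{sec:repulsion}

Let $N_+(t,x)=\int_x^\infty u$ and $N_-(t,x)=\int_{-\infty}^xu$. The main point is that $u$ controls the smaller of these two masses, uniformly in time. The following lemma provides the starting point.

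\begin{lem}\label{lem:tail}
For either sign of $K$, $N_\pm(1,x)\le Cu(1,x)$ when $\pm x\ge0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:repulsion}]
\emph{Step 1: a lower bound.} Since $u\le1$, $P$ is non-decreasing, and integrating \eqref{eq:main} gives $0\le\D N_\pm\le N_\pm$. Set $n_\pm=1/N_\pm$ and $G=(1+n_++n_-)^{-1}$. By the chain rule,
\[
\D G\le G^2(n_++n_-)+2u^2G^3\big[n_+^3+n_-^3+n_+n_-(n_++n_-)^2\big].
\]
Because $n_+n_-=(n_++n_-)/P$, this gives $\D G\le G-G^2+Cu^2$. On the other hand, $\D u\ge u-(1+J)u^2$ by \eqref{eq:D}. If $1+J+C\delta\le1/\delta$, then
\[
\D(u-\delta G)\ge\Big(1-\frac u\delta-G\Big)(u-\delta G).
\]
For small $\delta$, Lemma~\ref{lem:tail} gives $u\ge\delta G$ at $t=1$. By the maximum principle,
\begin{equation}\label{eq:hazard}
u\ge c\min\{1,N_+,N_-\}\qquad\text{for all }t\ge1,\ x\in\R.
\end{equation}

\emph{Step 2: the shape of $u$.} Define $x_\pm(t)$ by $N_\pm(t,x_\pm(t))=P(0)/3$. By \eqref{eq:hazard}, $u\ge c$ on $[x_-,x_+]$, and $N_+\le Ce^{-c(x-x_+)}$ for $x\ge x_+$. Since $u_x$ is bounded, $u^2\le CN_+$. This proves the decay to the right of $x_+$. The left side is the same.

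Let $L$ be large and $x\in[x_-(t)+L,x_+(t)-L]$. Then $N_\pm(t,x)\ge cL$. Since $P(t)\le Ce^t$, we also have $t\ge\log L-C$. Along the flow line through $(t,x)$, $\frac d{ds}N_\pm\le|u_x|+N_\pm$. Hence $N_\pm\ge c\sqrt L$ on this line during $[t-\frac12\log L,t]$. As $u\le1$, the line stays between $x_-$ and $x_+$, at distance at least $c\sqrt L$ from both. Lemma~\ref{lem:liouville} shows that $u(t,x)\to u_*$ uniformly as $L\to+\infty$.

\emph{Step 3: the velocity.} The function $u(t,\cdot)$ is uniformly Lipschitz and passes from a value at least $c$ to $0$. So $P'=\int u(1-u)\ge c$, and $d:=x_+-x_-\ge P-P(0)\to+\infty$. Differentiating the definition of $x_+$ gives
\[
u\,x_+'=bu-u_x+\int_{x_+}^\infty u(1-u)\qquad\text{at }x=x_+.
\]
The mass outside $[x_-,x_+]$ is bounded, so
\[
x_+'=b(t,x_+)+O(1)=\int_0^dk(z)\,u(t,x_+-z)\,dz+O(1).
\]
By Step 2 and $\Phi(+\infty)=+\infty$, this equals $(u_*+o(1))\Phi(d)$. The argument for $x_-$ is the same.
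\end{proof}

\section{Proofs of the technical lemmas}\label{sec:lemmas}

\subsection{The gradient estimate: proof of Lemma~\ref{lem:hamilton}}

The assumption on $k''$ gives $|a_x|\le C_3a$. Let $v=U_x$ and $\cL_u=\D+2v\,\partial_x$. From \eqref{eq:U},
\[
\cL_uU=v^2-g,\qquad\cL_uu=u(g-2v^2),\qquad\cL_uv=(2J-1)uv-av+a_x.
\]
Set $z=v^2+4Ju-A$, with $A$ so large that $z\le v^2$ and that $z>0$ implies $v^2\ge C_3^2+2\|g\|_\infty$. Where $z>0$, we have $\cL_u(v^2)\le4Juv^2$, so $\cL_uz\le4Ju(g-v^2)\le0$. Let $Z=(t-1/2)z-2U$ for $t\ge1/2$. Where $Z>0$,
\[
\cL_uZ\le z-2v^2+2g\le0,\qquad\text{that is,}\qquad\D(uZ)\le g\,uZ.
\]
At $t=1/2$, $Z<0$. Moreover, $uZ\to0$ as $|x|\to+\infty$, locally uniformly in time, because $u>0$ implies $u_x^2/u\le C\sup_{[x-1,x+1]}(u+|u_{xx}|)$. The maximum principle gives $Z\le0$.\qed

\subsection{Proofs of Lemmas~\ref{lem:liouville} and~\ref{lem:tail}}

\begin{proof}[Proof of Lemma~\ref{lem:liouville}]
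We adapt the argument of \cite{SS} and \cite[Corollary~2.3]{HH} to a moving frame. Along a subsequence, $u(t_j+t,\gamma_j(t_j+t)+x)$ converges locally uniformly on $(-\infty,0]\times\R$. The limit solves \eqref{eq:D} with a drift that vanishes at $x=0$ and is uniformly Lipschitz. Let $\underline u>0$ and $\overline u$ be its infimum and supremum. Then $(J-2k_\infty)\underline u\le a\le(J-2k_\infty)\overline u$. Compare the limit with solutions of logistic ordinary differential equations, started at times tending to $-\infty$.

In the attractive case this gives $(1-J)\overline u\le1-J\underline u$ and $(1-J)\underline u\ge1-J\overline u$. So $(1-2J)(\overline u-\underline u)\le0$, and $\underline u=\overline u=1$. In the repulsive case it gives $(1+J)\overline u\le1+(J-2k_\infty)\overline u$ and the reverse inequality for $\underline u$. So $\underline u=\overline u=(1+2k_\infty)^{-1}$.
\end{proof}

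\begin{proof}[Proof of Lemma~\ref{lem:tail}]
For $0<t\le1$, $b$ and $b_x$ are bounded. Let $\Gamma(t,x;y)$ solve $\Gamma_t+(b\Gamma)_x=\Gamma_{xx}$ with initial datum $\delta_y$. Then $\Theta=\int_x^\infty\Gamma$ satisfies $\D\Theta=0$ and $0\le\Theta\le1$, and it vanishes initially for $x>y$. For large $C$, $\D(e^{Ct}\Gamma)\ge0$. Aronson's lower bound~\cite{Aronson} gives $\Gamma(t,y;y)\ge ct^{-1/2}\ge c$. Comparison in $\{x>y\}$ shows that $\Theta\le C\Gamma$ there.

Now $u(1,\cdot)$ is comparable to $\int\Gamma(1,\cdot\,;y)u_0(y)\,dy$. So $N_+(1,x)\le Cu(1,x)$ for $x\ge x_0$. On $[0,x_0]$ this holds by positivity. The bound for $N_-$ is symmetric.
\end{proof}

\subsection{Flatness of the tail: proof of Lemma~\ref{lem:flat}}

By \eqref{eq:gauss}, there is $\Lambda_1$ such that $S\le(\Lambda_1-1)T$ on $[T/2,T]\times[0,\Lambda T]$. Let $\tilde p=p-e^{S-\Lambda_1T}$ for $t\in[T/2,T]$. By \eqref{eq:p}, $(\cL+V)\tilde p\le0$. The inequality $\tilde p<0$ means that $\theta|w_x|<e^{t-\Lambda_1T}$. It holds at $x=0$. By \eqref{eq:gauss} and interior estimates, it also holds for $x\ge\Lambda_2T$, if $\Lambda_2$ is large.

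Compare $\tilde p$ with $\bar p=AT^{1-\alpha}(x+\ell)^\alpha/(t-T/2)$. At a first contact point, $0<x<\Lambda_2T$ and $p\ge\bar p$. Using the concavity of $\bar p$ and then \eqref{eq:b}, we get
\[
0\ge\frac{(\cL+V)\bar p}{\bar p}\ge-\frac1{t-T/2}+\frac{2\alpha\bar p}{x+\ell}+\Big(\frac{\alpha b}{x+\ell}+b_x+\theta w\Big)\ge\frac{2\alpha A\,(T/(x+\ell))^{1-\alpha}-1}{t-T/2}.
\]
This is impossible for large $A$. Hence $p\le\bar p+e^{-T}$ at $t=T$ for $x\le\Lambda T$, which is the bound for $p$. The bound for $p_x$ follows from interior estimates for $(\cL+V)p=0$ along flow lines. Indeed, by \eqref{eq:b}, $1+x$ changes by a bounded factor along a flow line in unit time.\qed

\subsection{Comparison of $u$ and $w$: proof of Lemma~\ref{lem:valley}}

The idea is that the ratio $u/w$ is damped at the rate $a$, while $p$ is damped faster at every point closer to the origin. Precisely,
\begin{equation}\label{eq:twopoint}
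a(t,y)<a(t,x)+Jw(t,x)\le V(t,x)\qquad\text{for }0\le x\le y.
\end{equation}
To see this, split $a(y)=\int|k'|(|y-z|)\,u(z)\,dz$ at $z=x$. The part $z<x$ is at most $a(x)$, by convexity of $k$. The part $z>x$ is less than $Jw(x)$, since $u(z)\le w(x)$ there.

Fix a large $T$ and set $\tilde p=p-e^{S-4T}$ and $\varrho=u/w+e^{S-4T}$ on $[1,T]$. We have $\cL(u/w)=(\theta(w-u)-a)\,u/w$. With \eqref{eq:p}, this gives
\[
(\cL+V)\tilde p\le0\le(\cL+a)\varrho.
\]
At $t=1$, \eqref{eq:Ubound} gives $|w_x|\le|u_x|\le C(1+x)u$ almost everywhere. By Lemma~\ref{lem:tail},
\[
w(1,x)\le\int_x^\infty|u_x|\le C(1+x)N_+(1,x)+C\int_x^\infty N_+\le C(1+x)\,u(1,x).
\]
Using these bounds for $x\le T$ and \eqref{eq:gauss} for $x\ge T$, we find $\tilde p\le CT$ and $\varrho\ge c/T$ at $t=1$. For a large constant $A$, we claim that
\[
\tilde p(t,x)<AT^2\varrho(t,y)\qquad\text{for }1<t\le T,\ 0\le x\le y.
\]
Note that $\tilde p<0$ at $x=0$ and for large $x$, and that $\varrho\to+\infty$ as $y\to+\infty$. First restrict to $x=y$. At a first contact point we would have
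\[
0\le(\cL\tilde p)(t,x)-AT^2(\cL\varrho)(t,y)\le\big(a(t,y)-V(t,x)\big)\,\tilde p(t,x),
\]
which contradicts \eqref{eq:twopoint}. So the claim holds on the diagonal. A first contact point in the full region then has $0<x<y$, and the same inequalities exclude it.

It follows that $p(T,x)\le CT^2\varrho(T,y)$ for $x\le y$. Suppose that $I_0+1\le I(T,y)\le T$, so that $y\le3T$. Integrating in $x$ over $[0,y]$ gives $1\le CT^3(u/w+e^{-2T})$ at $(T,y)$. Thus, for $t$ larger than some $t_1$, we have $u\ge ct^{-3}w$ wherever $I_0+1\le I\le t$.

Finally, $a\le J/\theta\le1/2$, so $\D u\ge u(1/2-u)$. The minimum principle in $\{I<I_0+1,\ t_1\le t\le T\}$ gives $u\ge cT^{-3}$ in that region as well.\qed

\subsection{Steepness of the tail: proof of Lemma~\ref{lem:steep}}

We use \eqref{eq:lower}, which was obtained without this lemma. In particular, $R\ge cT^\alpha$. Choose $\Lambda_1$ such that $S\le(\Lambda_1-1)T$ on $[T/2,T]\times[0,6T]$. Then choose $\Lambda_2\ge8$ such that $S(t,\Lambda_2T)\ge(\Lambda_1+1)T$ for $t\le T$. For $\eta\in(0,1)$ to be fixed, let
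\[
r(t)=R+\eta\int_{\min\{t,T/2\}}^{T/2}\Big(\frac sT\Big)^\alpha ds.
\]
By \eqref{eq:gauss}, there is $\delta=\delta(\eta)\in(0,1/4)$ such that $S(\delta T,x)\ge(\Lambda_1+1)T$ for $x\ge r(\delta T)$. In the region $\delta T\le t\le T$, $r(t)\le x\le\Lambda_2T$, set
\[
d=x-r(t),\qquad\varphi=\Big(\frac xT\Big)^\alpha\Big(\frac dx\Big)^ne^{(x/T)^\alpha},\qquad n=\ell+2.
\]
It suffices to show that $p>\mu\varphi-e^{S-\Lambda_1T}$ in this region, for some fixed $\mu\in(0,1)$. This holds on the parabolic boundary. At a first contact point, $p\le\mu\varphi\le C\mu$, and $(\cL+V)\varphi\ge0$ by \eqref{eq:p}. We show that this is impossible.

Let $b_R=\int_{-R}^Rk(x-y)u(y)\,dy$. By \eqref{eq:lower} and \eqref{eq:outside}, $b_R\ge c(t/x)^\alpha$ and $b=-b_R+O(t^{-9})$. For $|y|\le R$ we have $x-y\ge d$. Since $1/d=1/x+r/(xd)$ and $1/(1+d)\le r/x$, \eqref{eq:k} gives
\[
V\le b_R\Big(\frac\alpha x+\frac{(n-1)r}{xd}\Big)+Ct^{-9},\qquad\text{while}\qquad\frac{\varphi_x}\varphi=\frac\alpha x+\frac{nr}{xd}+\frac\alpha x\Big(\frac xT\Big)^\alpha\le\frac Cd.
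\]
Therefore, with $c_2>0$ independent of $\eta$, $\delta$ and $\mu$,
\[
b\,\frac{\varphi_x}\varphi+V\le-b_R\Big(\frac r{xd}+\frac\alpha x\Big(\frac xT\Big)^\alpha\Big)+\frac{CTt^{-9}}d\le\frac{-c_2(t/T)^\alpha+CTt^{-9}}d.
\]
The remaining terms satisfy
\[
\frac{\varphi_t}\varphi\le\frac{n\eta(t/T)^\alpha}d,\qquad2p\,\frac{\varphi_x}\varphi\le\frac{C\mu}d,\qquad-\frac{\varphi_{xx}}\varphi\le-\frac{n(n-1)}{d^2}+\frac C{xd}+\frac C{x^2}\le\frac C{Rd}.
\]
Take $\eta\le c_2/(2n)$, which fixes $\delta$. Adding the estimates gives
\[
\frac d\varphi\,(\cL+V)\varphi\le-\frac{c_2}2\,\delta^\alpha+C\mu+o(1)\qquad\text{as }T\to+\infty.
\]
This is negative for small $\mu$ and large $T$, which completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{Aronson} D.~G. Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.
\bibitem{AHS} M. Avery, M. Holzer and A. Scheel, Pushed and pulled fronts in a logistic Keller-Segel model with chemorepulsion, arXiv:2308.01754.
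\bibitem{BCD} M. Bardi and I. Capuzzo-Dolcetta, \emph{Optimal control and viscosity solutions of Hamilton-Jacobi-Bellman equations}, Birkh\"auser, 1997.
\bibitem{BHR} E. Bouin, C. Henderson and L. Ryzhik, The Bramson delay in the non-local Fisher-KPP equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 51--77.
\bibitem{CL} V. Calvez and K.-Y. Lam, Uniqueness of the viscosity solution of a constrained Hamilton-Jacobi equation, \emph{Calc. Var. Partial Differential Equations} 59 (2020).
\bibitem{ES} L.~C. Evans and P.~E. Souganidis, A PDE approach to geometric optics for certain semilinear parabolic equations, \emph{Indiana Univ. Math. J.} 38 (1989), 141--172.
\bibitem{Freidlin} M. Freidlin, Limit theorems for large deviations and reaction-diffusion equations, \emph{Ann. Probab.} 13 (1985), 639--675.
\bibitem{GHR} J. Garnier, F. Hamel and L. Roques, Transition fronts and stretching phenomena for a general class of reaction-dispersion equations, \emph{Discrete Contin. Dyn. Syst.} 37 (2017), 743--756.
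\bibitem{GHT} Q. Griette, C. Henderson and O. Turanova, Speed-up of traveling waves by negative chemotaxis, arXiv:2210.10067.
\bibitem{HH} F. Hamel and C. Henderson, Propagation in a Fisher-KPP equation with non-local advection, \emph{J. Funct. Anal.} 278 (2020), 108426. Numbering as in arXiv:1709.00923.
\bibitem{Hamilton} R.~S. Hamilton, A matrix Harnack estimate for the heat equation, \emph{Comm. Anal. Geom.} 1 (1993), 113--126.
\bibitem{Henderson} C. Henderson, Slow and fast minimal speed traveling waves of the FKPP equation with chemotaxis, arXiv:2102.06065.
\bibitem{HR} C. Henderson and M. Rezek, Traveling waves for the Keller-Segel-FKPP equation with strong chemotaxis, arXiv:2304.10024.
\bibitem{IY} S. Ibrahim and Z. Yue, Nonlinear stability of critical Fisher-KPP fronts with weak nonlocal advection, arXiv:2612.03808.
\bibitem{MO} M. Mimura and K. Ohara, Standing wave solutions for a Fisher type equation with a nonlocal convection, \emph{Hiroshima Math. J.} 16 (1986), 33--50.
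\bibitem{NPR} G. Nadin, B. Perthame and L. Ryzhik, Traveling waves for the Keller-Segel system with Fisher birth terms, \emph{Interfaces Free Bound.} 10 (2008), 517--538.
\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.
\bibitem{Oleinik} O.~A. Ole\u\i nik, Discontinuous solutions of non-linear differential equations, \emph{Uspekhi Mat. Nauk} 12 (1957), 3--73.
\bibitem{Penington} S. Penington, The spreading speed of solutions of the non-local Fisher-KPP equation, arXiv:1708.07965.
\bibitem{PB} B. Perthame and G. Barles, Dirac concentrations in Lotka-Volterra parabolic PDEs, \emph{Indiana Univ. Math. J.} 57 (2008), 3275--3301.
\bibitem{SS} R.~B. Salako and W. Shen, Global existence and asymptotic behavior of classical solutions to a parabolic-elliptic chemotaxis system with logistic source on $\R^N$, arXiv:1608.02031.
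\bibitem{SSX} R.~B. Salako, W. Shen and S. Xue, Can chemotaxis speed up or slow down the spatial spreading in parabolic-elliptic Keller-Segel systems with logistic source?, arXiv:1901.00045.
\bibitem{Shen} W. Shen, Existence, uniqueness, stability, and monotonicity of traveling waves for repulsion/attraction chemotaxis models with logistic type source, arXiv:2605.04401.
\end{thebibliography}

\end{document}
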